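\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[comma]{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pos}[1]{[#1]^{+}}
\newcommand{\eop}{\hfill\qedsymbol}

\title{\bf Profit Sharing Contracts in First Price Auctions\\ and under Hidden Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller auctions a resource and keeps a share of the winner's profit. Abhishek, Hajek, and Williams showed that in the second price and English auctions such a contract raises revenue for all weakly risk averse buyers. We settle when this ranking holds in two further settings. In the first price auction with interdependent values, revenue is always nondecreasing in the seller's share of positive profit if and only if the buyers' relative risk aversion over gains is at most one. This follows from an exact criterion for comparing convex contracts that agree on losses. If the seller also shares losses, revenue is increasing in his share whenever the buyers are prudent. Without prudence, a share $\alpha$ can reduce revenue to nearly $\alpha$ times the cash revenue, and this factor is sharp. We then consider the second price auction followed by hidden effort, and answer a question left open by those authors. A small share of positive profit strictly raises revenue outside an explicit degenerate class of models. Inside that class it strictly lowers revenue, provided the cost of effort has positive curvature.
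\end{abstract}

\section{Introduction} \label{sec:introduction}
The winner of an auction for drilling rights or a spectrum license goes on to earn a profit that the seller can often observe. The seller may therefore combine the auction with a \textit{profit sharing contract} (henceforth, PSC). Under a \textit{profit only sharing contract} (POSC) he collects a fraction $\alpha$ of any positive profit. Under a \textit{profit and loss sharing contract} (PLSC) he also covers the fraction $\alpha$ of any loss.

\citet{AHW13}, henceforth AHW, rank these contracts in the second price and English auctions, for interdependent values and any concave utility. Revenue from either contract is nondecreasing in $\alpha$. Every admissible PSC earns at least as much as a one-time payment, and the PLSC is best among contracts with marginal share at most $\alpha$. Two questions remain. The first is whether the ranking holds in the first price auction. \citet{AHW15} report that they were unable to analyze that format at their level of generality. The second is whether nonlinear contracts still help when the winner's effort is hidden. AHW prove that a small PLSC helps. For the POSC they give a numerical example and leave the general case open.

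We address both questions. Writing $u$ for the buyers' utility, we show that:
\begin{enumerate}
\item[(i)] In the first price auction, revenue from the POSC is nondecreasing in $\alpha$ in every environment if and only if $wu'(w)$ is nondecreasing for $w>0$. More generally, we give a necessary and sufficient condition for ranking two convex contracts that agree on losses. With constant absolute risk aversion (CARA), every POSC earns less than a one-time payment in some environment.

\item[(ii)] If the buyers are prudent, meaning that $u'$ is convex, then first price revenue from the PLSC is increasing in $\alpha$, and the PLSC is best among convex contracts with marginal share at most $\alpha$. Over all concave utilities, the infimum of the ratio of PLSC revenue to cash revenue is exactly $\alpha$.

\item[(iii)] The ranking of general contracts in AHW extends to the first price auction with risk neutral buyers. Both halves of it fail for every smooth utility that is not linear on gains.

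\item[(iv)] In the second price auction with hidden effort, no PSC loses more revenue than the surplus lost through reduced effort. We compute the first order gain from any small PSC and determine when a small POSC beats a one-time payment. Effort may be chosen before or after the value is realized.
\end{enumerate}

The two formats differ for the following reason. A second price bid makes a buyer indifferent to winning, so it depends on the level of his utility. A first price bid trades the chance of winning against the cost of paying more, so it also depends on his marginal utility. A contract that insures the winner can raise his expected marginal utility and make him bid less aggressively.

\textbf{Related work:} The advantage of contingent payments goes back to \citet{Hansen85}. For the first price auction with risk neutral buyers, \citet{Riley88} treats linear royalties, and \citet{DKS05} rank securities by steepness under a likelihood ratio condition; see also \citet{Orrillo26}. Like those papers, we compare equilibrium payoffs through their derivatives in the signal, a method due to \citet{MW82}. We allow risk aversion, and require only that the signals order the value by first order stochastic dominance.

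With risk aversion, \citet{AHW15} characterize the ranking of securities in the second price and English auctions. \citet{FH22} study the insurance that steeper securities provide, its effect on efficiency and entry, and the choice of format. \citet{Bajoori24} and \citet{PW26} study how bids respond to the degree of risk aversion. The idea that ex-post risk lowers bids by raising expected marginal utility is the precautionary bidding effect of \citet{EW04}, and the notion of prudence is from \citet{Kimball90}. This effect underlies our result (ii). To our knowledge, the criterion in (i) and the statements in (ii) are new.

Our model of effort is that of AHW, who follow \citet{MM86}. The latter paper treats linear contracts in a first price auction with independent private values and CARA or risk neutral bidders. \citet{LT87}, \citet{KM10}, and \citet{JW14} study the conflict between rent extraction and incentives in other auction models.

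\textbf{Outline of this paper:} Section~\ref{sec:model} gives the model. Section~\ref{sec:first-price} analyzes the first price auction with a POSC and with a PLSC, and Section~\ref{sec:general} turns to general contracts. Section~\ref{sec:pa} introduces hidden effort. Section~\ref{sec:conclusions} states what remains open. The longer proofs are in the appendices.

\section{Model and Notation} \label{sec:model}
A risk neutral seller faces $N\ge2$ buyers. Buyer $n$ observes a signal $Y_n\in[0,1]$, and the signals have a positive joint density. The resource is worth $X_n$ to him, a bounded random variable that is observed only after he wins. Write $X\triangleq X_1$, $Y\triangleq Y_1$, and $Z\triangleq\max_{n\ge2}Y_n$. The words ``increasing'' and ``decreasing'' are used in the strict sense.

\begin{assumption}\label{as:sym}
The distribution of $(X_n,Y_n,\mathbf{Y}_{-n})$ does not depend on $n$ and is invariant under permutations of $\mathbf{Y}_{-n}$.
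\end{assumption}

Let $\E_{y,z}$ denote expectation given $Y=y$ and $Z=z$, and let $F(x|y,z)$ be the corresponding distribution function of $X$. For $z>0$, let $\Eb_{y,z}$ denote expectation given $Y=y$ and $Z\le z$. Abbreviate $\E_y\triangleq\E_{y,y}$ and $\Eb_y\triangleq\Eb_{y,y}$, and put $\Eb_0\triangleq\E_0$.

\begin{assumption}\label{as:dep}
For every increasing $v$, $\E_{y,z}[v(X)]$ is increasing in $y$ and nondecreasing in $z$, and $\Eb_{y,z}[v(X)]$ is increasing in $y$.
\end{assumption}

This is implied by the positive dependence assumption of AHW, and all our examples satisfy their assumption as well. For nondecreasing $v$, Assumption~\ref{as:dep} gives the same statements in weak form, and also $\E_y[v(X)]\ge\Eb_y[v(X)]$.

The buyers share a concave, increasing utility $u:\R\to\R$ with $u(0)=0$ and $\E_{y,z}[u(X)]>0$ for all $y,z$. We write $u'$ for its right derivative. The buyers are \textit{prudent} if $u$ is differentiable and $u'$ is convex. This includes risk neutrality, CARA, and decreasing absolute risk aversion.

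Under a PSC $\phi$, a winner who pays $b$ in the auction and realizes the value $x$ pays a further $\phi(x-b)$. Bids may be any real numbers. Define
\[
g_\phi(w)\triangleq w-\phi(w),\qquad U_\phi(w)\triangleq u(g_\phi(w)).
\]
The PSC is \textit{admissible} if $\phi(0)=0$, $\phi$ is nondecreasing, and $g_\phi$ is increasing. Both functions are then $1$-Lipschitz.\footnote{AHW also require $\phi(w)\to\infty$ as $w\to\infty$. We omit this so that the one-time payment $\phi=0$ is admissible. The nonzero contracts in our counterexamples satisfy it. Results of AHW are numbered as in their draft of July 2012.} We say that $\phi$ has \textit{slope at most $\alpha$} if $\alpha w-\phi(w)$ is nondecreasing, and \textit{slope at least $\alpha$} if $\phi(w)-\alpha w$ is nondecreasing. For $\alpha\in[0,1)$, the POSC is $\phi(w)=\alpha\pos{w}$ and the PLSC is $\phi(w)=\alpha w$. If $\phi$ is convex, as these two are, then $U_\phi$ is concave.

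We often use Chebyshev's inequality: two nondecreasing functions of one random variable have nonnegative covariance. It gives the next lemma, which plays the role that the lemma of \citet{Ohlin69} plays in AHW.

\begin{lemma}\label{lem:insurance}
Let $W_1$ and $W_2$ be bounded functions of $X$, with $W_2$ nondecreasing and $\E[u(W_1)]\ge\E[u(W_2)]$. If either $W_1-W_2$ or $u(W_1)-u(W_2)$ is nondecreasing, then $\E[W_1]\ge\E[W_2]$.
\end{lemma}
\begin{proof}
By concavity, $u(W_1)-u(W_2)\le u'(W_2)(W_1-W_2)$, and $u'(W_2)$ is positive and nonincreasing. In the first case,
\[
0\le\E[u'(W_2)(W_1-W_2)]\le\E[u'(W_2)]\,\E[W_1-W_2].
\]
In the second case,
\[
\E[W_1-W_2]\ge\E\left[\frac{u(W_1)-u(W_2)}{u'(W_2)}\right]\ge\E\left[\frac1{u'(W_2)}\right]\E[u(W_1)-u(W_2)]\ge0.\qedhere
\]
\end{proof}

\section{The First Price Auction with a Profit Sharing Contract}\label{sec:first-price}
In this section and the next, the winner pays his own bid. Let $H(y,z)\triangleq\mathbb{P}[Z\le z|Y=y]$ and $\lambda(y,z)\triangleq\partial_zH(y,z)/H(y,z)$ for $z>0$.

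\begin{assumption}\label{as:reg}
The density of the signals is continuously differentiable on $[0,1]^N$, $F$ is continuously differentiable on $\R\times[0,1]^2$, and $\lambda(y,z)$ is nondecreasing in $y$.
\end{assumption}

The last condition holds for independent or affiliated signals \citep{MW82}. An \textit{environment} is a number of buyers and a distribution of values and signals that satisfy Section~\ref{sec:model} and Assumption~\ref{as:reg}. In an environment, for locally Lipschitz $v$, both $\E_{y,z}[v(X-b)]$ and $\Eb_{y,z}[v(X-b)]$ are continuously differentiable in $(b,y,z)$ for $z>0$, and
\begin{equation}\label{eq:dz}
\partial_z\Eb_{y,z}[v(X-b)]=\lambda(y,z)\big(\E_{y,z}[v(X-b)]-\Eb_{y,z}[v(X-b)]\big).
\end{equation}

An \textit{equilibrium} means a symmetric strategy $\beta$ that is a best response at every signal, is continuous and increasing on $[0,1]$, and is differentiable on $(0,1)$. Define the break-even bid $s_\phi(y)$ by $\E_y[U_\phi(X-s_\phi(y))]=0$. It is continuous and increasing, and lies between the bounds of $X$. The following lemma adapts the construction of \citet{MW82}.

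\begin{lemma}\label{lem:eq}
For admissible $\phi$, every equilibrium satisfies
\begin{equation}\label{eq:ode}
\beta'(y)=\lambda(y,y)\frac{\E_y[U_\phi(X-\beta(y))]}{\Eb_y[U_\phi'(X-\beta(y))]},\qquad s_\phi(0)\le\beta(y)\le s_\phi(y).
\end{equation}
If $U_\phi$ is concave, there is exactly one equilibrium.
\end{lemma}
\begin{proof}
Omit the subscript $\phi$. A buyer with signal $y$ who bids $\beta(t)$ obtains $\Pi(y,t)=H(y,t)\Eb_{y,t}[U(X-\beta(t))]$. Put $A=\E_{y,t}[U(X-\beta(t))]$ and $B=\Eb_{y,t}[U'(X-\beta(t))]$. Then $B>0$, since $U$ is increasing and locally Lipschitz and $X$ has a continuous conditional density. By \eqref{eq:dz},
\begin{equation}\label{eq:dPi}
\partial_t\Pi(y,t)=H(y,t)\,B\,\big[\lambda(y,t)A/B-\beta'(t)\big].
\end{equation}
The first order condition is the equation in \eqref{eq:ode}, and $\beta'\ge0$ gives $\beta\le s$. If $\beta(0)<s(0)$, a buyer with signal $0$ gains by bidding $\beta(t)$ for small $t>0$. Hence $\beta(0)=s(0)$.

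Write the equation as $\beta'=\Phi(y,\beta)$. The function $\Phi(y,b)$ is continuous for $y>0$ and has the sign of $s(y)-b$. By Peano's theorem there is a solution with $\beta(1/n)=s(0)$. It cannot rise above the increasing function $s$, so it is nondecreasing and extends to $[1/n,1]$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $n\to\infty$ to a solution of \eqref{eq:ode} on $(0,1]$. The bounds in \eqref{eq:ode} make it continuous at $0$. It is increasing, since on an interval where it is constant it would equal $s$.

Now let $U$ be concave. For fixed $t$, the quantities $A$ and $\lambda$ are nondecreasing in $y$, $B$ is nonincreasing in $y$, and $A\ge0$ at $y=t$. The bracket in \eqref{eq:dPi} is therefore nonnegative for $t<y$ and nonpositive for $t>y$. Bids outside the range of $\beta$ do no better than its endpoints, so $\beta$ is an equilibrium. Finally, $\Phi(y,b)$ is nonincreasing in $b$ for $b\le s(y)$. The squared difference of two solutions of \eqref{eq:ode} is thus nonincreasing, and it starts at zero.
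\end{proof}

Fix an equilibrium. For a winner with signal $y$, define his profit function, expected utility, and expected profit:
\[
W(x)\triangleq g_\phi(x-\beta(y)),\qquad V_\phi(y)\triangleq\Eb_y[u(W)],\qquad\pi_\phi(y)\triangleq\Eb_y[W].
\]
The last two are continuous on $[0,1]$, and $V_\phi(0)=0$. Since a buyer can always lose, $V_\phi\ge0$, and so $\pi_\phi\ge0$ by Jensen's inequality. The seller's expected total revenue is
\begin{equation}\label{eq:rev}
R_{fp}(\phi)\triangleq\E[X|Y>Z]-\E[\pi_\phi(Y)|Y>Z].
\end{equation}
We write $R^{posc}_{fp}(\alpha)$ and $R^{plsc}_{fp}(\alpha)$ for the two simple contracts.

Let $L_y[v]\triangleq\partial_t\Eb_{t,y}[v(X)]\big|_{t=y}$. This functional is linear, vanishes on constants, and is nonnegative on nondecreasing functions by Assumption~\ref{as:dep}.

\begin{lemma}\label{lem:envelope}
With $\lambda=\lambda(y,y)$ and $g'=g_\phi'(X-\beta(y))$,
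\begin{align}
V_\phi'(y)&=L_y[u(W)]-\lambda V_\phi(y),\label{eq:V}\\
\pi_\phi'(y)&=L_y[W]+\lambda\big(\E_y[W]-\pi_\phi(y)-A/M\big),\label{eq:pi}
\end{align}
where $A\triangleq\E_y[u(W)]\ge0$ and $M\triangleq\Eb_y[u'(W)g']/\Eb_y[g']$.
\end{lemma}
\begin{proof}
By \eqref{eq:dz}, the derivative of $\Eb_y[v(X-\beta(y))]$ is
\[
L_y[v(\cdot-\beta)]+\lambda\big(\E_y[v(X-\beta)]-\Eb_y[v(X-\beta)]\big)-\beta'\,\Eb_y[v'(X-\beta)].
\]
Take $v=U_\phi$ and $v=g_\phi$, and substitute \eqref{eq:ode}.
\end{proof}

\subsection{Profit only sharing contract (POSC)}
All POSCs, including the one-time payment, treat losses alike. Proposition~\ref{prop:criterion} gives an exact criterion for comparing contracts with this property. The proof is in Appendix~\ref{app:criterion}.

\begin{proposition}\label{prop:criterion}
Fix $u$. Let $\phi$ and $\psi$ be admissible PSCs that agree on $(-\infty,0]$, with $U_\phi$ and $U_\psi$ concave. The following statements are equivalent:
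\begin{enumerate}
\item[(i)] $R_{fp}(\psi)\ge R_{fp}(\phi)$ in every environment.
\item[(ii)] $R_{fp}(\psi)\ge R_{fp}(\phi)$ in every environment with two buyers and independent uniform signals.
\item[(iii)] $u(w-\phi(w))-u(w-\psi(w))$ is nondecreasing in $w$.
\end{enumerate}
When they hold, the ranking also holds conditional on each value of the winner's signal.
\end{proposition}

Condition (iii) says that the extra burden of $\psi$, measured in utility, grows with the profit. It is not enough that it grows in money.

\begin{corollary}\label{cor:posc}
In the first price auction:
\begin{enumerate}
\item[(i)] For given $\alpha$, $R^{posc}_{fp}(\alpha)\ge R_{fp}(0)$ in every environment if and only if $u(w)-u((1-\alpha)w)$ is nondecreasing for $w>0$.
\item[(ii)] $R^{posc}_{fp}(\alpha)$ is nondecreasing in $\alpha$ in every environment if and only if $wu'(w)$ is nondecreasing for $w>0$.
\item[(iii)] If $u$ is bounded above, as under CARA, then for every $\alpha\in(0,1)$ there is an environment with $R^{posc}_{fp}(\alpha)<R_{fp}(0)$.
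\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is Proposition~\ref{prop:criterion} with $\phi=0$. In part (ii), the criterion reads $k'u'(k'w)\le ku'(kw)$ for all $w>0$ and $0<k'<k\le1$, which is the stated condition. In part (iii), $u(w)-u((1-\alpha)w)$ is positive for $w>0$ and tends to zero as $w\to\infty$.
\end{proof}

For twice differentiable $u$, the condition in part (ii) is $-wu''(w)/u'(w)\le1$ for $w>0$.

\subsection{Profit and loss sharing contract (PLSC)}
Sharing losses restores the ranking for the standard utility functions. Proposition~\ref{prop:prudence} is proved in Appendix~\ref{app:prudence} by comparing profits in money, through \eqref{eq:pi}. It places no bound on the degree of risk aversion.

\begin{proposition}\label{prop:prudence}
The following statements hold in every environment:
\begin{enumerate}
\item[(i)] Let $\phi$ and $\psi$ be admissible, with slopes at most $\alpha$ and at least $\alpha$ respectively. Suppose either that $u$ is linear, or that the buyers are prudent, $\phi$ is convex, and $\psi$ is concave. Then any equilibria satisfy $\pi_\psi\le\pi_\phi$, and hence $R_{fp}(\psi)\ge R_{fp}(\phi)$.
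\item[(ii)] If the buyers are prudent, there is $\gamma>0$, depending only on $u$ and the environment, such that
\[
R^{plsc}_{fp}(\widehat\alpha)-R^{plsc}_{fp}(\alpha)\ge\gamma(\widehat\alpha-\alpha)\quad\text{for all }0\le\alpha<\widehat\alpha<1.
\]
\end{enumerate}
\end{proposition}

With prudent buyers, the PLSC is thus best among convex contracts of slope at most $\alpha$. In particular, $R^{plsc}_{fp}(\alpha)\ge R^{posc}_{fp}(\alpha)$. The next proposition shows that prudence cannot simply be dropped, and gives the exact worst case. The proof is in Appendix~\ref{app:factor}.

\begin{proposition}\label{prop:factor}
For every $\alpha\in(0,1)$, the infimum of $R^{plsc}_{fp}(\alpha)/R_{fp}(0)$ over all utilities and environments equals $\alpha$. It is approached with two buyers and independent private values.
\end{proposition}

A share of one percent can therefore cost the seller almost ninety-nine percent of his first price revenue, although by AHW it always raises his second price revenue.

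\section{General Profit Sharing Contracts}\label{sec:general}
The first price analogue of Proposition 5 of AHW consists of two claims:
\begin{align}
R_{fp}(\phi)&\ge R_{fp}(0)&&\text{for every admissible }\phi,\label{eq:lower}\\
R_{fp}(\phi)&\le R^{plsc}_{fp}(\alpha)&&\text{for every admissible $\phi$ of slope at most }\alpha.\label{eq:upper}
\end{align}

\begin{proposition}\label{prop:general}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] If $u$ is linear, \eqref{eq:lower} and \eqref{eq:upper} hold in every equilibrium of every environment.
\item[(ii)] If $u''$ is continuous and negative on some open interval in $(0,\infty)$, each of \eqref{eq:lower} and \eqref{eq:upper} fails in some environment, for a contract with a unique equilibrium.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:prudence}(i). For part (ii), take $w_1<w_2<w_3$ in the interval. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,w_1]$ and to $1$ on $[w_2,\infty)$. For small $\epsilon>0$ the functions $u(w\pm\epsilon\chi(w))$ are concave: their second derivatives are negative near $[w_1,w_2]$, and on either side they are translates of $u$.

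Let $\psi(w)=\epsilon\chi(w)+\epsilon\pos{w-w_3}$. It is admissible and vanishes on losses. Also $U_\psi$ is concave, because $g_\psi$ is concave on $[w_2,\infty)$. On $(w_2,w_3)$ we have $U_\psi'(w)=u'(w-\epsilon)>u'(w)$. By Proposition~\ref{prop:criterion}, $\psi$ violates \eqref{eq:lower} in some environment.

Let $k=1-\alpha$ and $\phi(w)=\alpha w-\epsilon\chi(kw)$. It is admissible, has slope at most $\alpha$, and agrees with the PLSC on losses. The function $U_\phi$ is concave, and $U_\phi'(w)=ku'(kw+\epsilon)<ku'(kw)$ for $kw\in(w_2,w_3)$. By Proposition~\ref{prop:criterion}, $\phi$ violates \eqref{eq:upper} in some environment.
\end{proof}

\section{Principal-Agent Relationship and Nonlinear PSCs}\label{sec:pa}
We now consider the second price auction and drop Assumption~\ref{as:reg}. The winner chooses a hidden effort $e$ from a compact interval. This raises the value from $x$ to $x+e$ at a private cost $c(e)$, so his profit at the price $b$ is
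\[
W(x)=g_\phi(x+e-b)-c(e).
\]

\begin{assumption}\label{as:cost}
The cost $c$ is nonnegative, strictly convex, and continuously differentiable, and $c'(e^*)=1$ at an interior point $e^*$.
\end{assumption}

Let $S(e)\triangleq e-c(e)$, and let $e(\alpha)$ maximize $(1-\alpha)e-c(e)$. Thus $e(\alpha)$ is the effort under the PLSC, and the surplus lost under the PLSC is
\begin{equation}\label{eq:loss}
\Lambda(\alpha)\triangleq S(e^*)-S(e(\alpha))\le\alpha(e^*-e(\alpha))=o(\alpha).
\end{equation}
The inequality expresses the optimality of $e(\alpha)$.

We treat two timings together. With \textit{early effort} the winner chooses $e$ after seeing the price but before seeing $x$. This is the case that AHW identify as difficult. With \textit{late effort} he also sees $x$ and maximizes his profit pointwise. An effort rule is a constant in the first case and a measurable function of $x$ in the second. Let $J(b,y,z)$ be the maximum of $\E_{y,z}[u(W)]$ over effort rules.

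\begin{lemma}\label{lem:pa}
Let $\phi$ be admissible with slope at least $a$ and at most $\alpha$, where $0\le a\le\alpha<1$. Under either timing:
\begin{enumerate}
\item[(i)] Optimal efforts lie in $[e(\alpha),e^*]$, and the slopes of an optimal profit function $W$ lie in $[1-\alpha,1-a]$.
\item[(ii)] The equation $J(\beta(y),y,y)=0$ defines an increasing strategy $\beta$ which, with optimal effort, is a symmetric equilibrium.
\end{enumerate}
\end{lemma}
\begin{proof}
The slopes of $g_\phi$ lie in $[1-\alpha,1-a]$. For every $x$, profit is therefore increasing in $e$ below $e(\alpha)$ and decreasing above $e^*$. The bounds on the slope in $x$ hold for each fixed $e$, and are preserved by taking a maximum over $e$. This proves (i).

The function $J$ is continuous and decreasing in $b$ and takes both signs. Keeping an optimal rule fixed while raising a signal shows, by (i) and Assumption~\ref{as:dep}, that $J$ is increasing in $y$ and nondecreasing in $z$. Hence $\beta$ is well defined and increasing. If the other buyers use $\beta$, the price reveals $Z$ to buyer $1$ whenever he wins, whatever he bid. A bid $b$ thus yields
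\[
\E\big[J(\beta(Z),y,Z)\mathbf{1}_{\{\beta(Z)<b\}}\,\big|\,Y=y\big].
\]
Since $J(\beta(z),y,z)$ has the sign of $y-z$, the bid $\beta(y)$ is optimal.
\end{proof}

Part (i) shows that, under either timing, a POSC elicits at least as much effort as the PLSC with the same share. Let $R_{pa}(\phi)$ be the expected total revenue in this equilibrium, for any measurable selection of optimal efforts. Define $s(z)$ by $\E_z[u(X-s(z))]=0$. With a one-time payment, effort is $e^*$ and the bid is $s(z)+S(e^*)$. The winner's expected profit is then $\rho\triangleq\E[X-s(Z)|Y>Z]$, which is positive by Assumption~\ref{as:dep} and Jensen's inequality.

\begin{proposition}\label{prop:bound}
For $\phi$ as in Lemma~\ref{lem:pa}, with $e$ denoting the equilibrium effort,
\[
R_{pa}(\phi)-R_{pa}(0)\ \ge\ a\rho-\E[S(e^*)-S(e)|Y>Z]\ \ge\ a\rho-\Lambda(\alpha).
\]
Both inequalities are equalities for the PLSC, with $a=\alpha$, and risk neutral buyers.
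\end{proposition}
\begin{proof}
Fix $y>z$. Let $W$ be the winner's profit function, and put $W_1(x)=(1-a)(x-s(z))$. The winner's effort rule is also available to a buyer with signal $z$, so $\E_z[u(W)]\le J(\beta(z),z,z)=0$. By concavity, $\E_z[u(W_1)]\ge0$. Since $W_1-W$ is nondecreasing, Assumption~\ref{as:dep} and Lemma~\ref{lem:insurance} give $\E_{y,z}[W_1-W]\ge\E_z[W_1-W]\ge0$. The seller's conditional revenue is therefore
\[
\E_{y,z}[X+S(e)-W]\ge s(z)+a\,\E_{y,z}[X-s(z)]+\E_{y,z}[S(e)].
\]
Average over $y>z$, and note that $S(e)\ge S(e(\alpha))$ by Lemma~\ref{lem:pa}(i). For the PLSC with linear $u$, we have $W=W_1$ and $e=e(\alpha)$.
\end{proof}

If effort is held fixed, the loss term disappears and the argument gives Proposition 5(i) of AHW. Taking $a=\alpha$ and using \eqref{eq:loss} recovers their result that a small PLSC raises revenue. The POSC has $a=0$ and needs a finer analysis.

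Let $x_0(z)\triangleq s(z)-c(e^*)$. This is the value of $x$ at which $x+e-b=0$ under a one-time payment. Call the model \textit{degenerate} if, for almost all $y>z$, both of the following hold:
\begin{enumerate}
\item[(a)] $u$ is affine on the convex hull of the support of $X-s(z)$ given $Y=Z=z$;
\item[(b)] $F(x|y,z)=F(x|z,z)$ for all $x\ge x_0(z)$.
\end{enumerate}
In a degenerate model the marginal buyer has no use for insurance, and a higher signal has no effect on the outcomes that the POSC taxes. The proof of the next proposition is in Appendix~\ref{app:small}.

\begin{proposition}\label{prop:small}
Suppose that each $F(\cdot|y,z)$ is continuous. Under either timing:
\begin{enumerate}
\item[(i)] For admissible $\phi$, put $f_z\triangleq\phi(X-x_0(z))$. The right derivative of $R_{pa}(\alpha\phi)$ at $\alpha=0$ is $\E[\Gamma(Y,Z)|Y>Z]$, where
\begin{equation}\label{eq:Gamma}
\Gamma(y,z)\triangleq\big(\E_{y,z}[f_z]-\E_z[f_z]\big)+\frac{\Cov_z\big(-u'(X-s(z)),f_z\big)}{\E_z[u'(X-s(z))]}.
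\end{equation}
Both terms are nonnegative for $y>z$.
\item[(ii)] If the model is not degenerate, the POSC earns strictly more than a one-time payment for all sufficiently small $\alpha>0$.
\item[(iii)] If the model is degenerate and $c''(e^*)$ exists and is positive, the POSC earns strictly less than a one-time payment for all sufficiently small $\alpha>0$.
\end{enumerate}
\end{proposition}

The first term of \eqref{eq:Gamma} is the rent taken from the winner, and the second is the value of insurance. Part (ii) applies whenever $u$ is strictly concave. It also covers the numerical example of AHW, in which $X$ is uniform on $[0,y+z]$ and so (b) fails. Part (iii) is not vacuous.

\begin{example}
Take two risk neutral buyers with independent uniform signals, and let $K\ge4+2c(e^*)$. Let $X_n$ equal $Y_n+\zeta_n$ or $K+\zeta_n$ with equal probability, where $\zeta_n$ is uniform on $[0,1]$ and all draws are independent. Then $s(z)>K/2$, so $x_0(z)>2$. For $x\ge2$, $F(x|y,z)$ does not depend on $y$. The model is degenerate, so with a quadratic cost every sufficiently small POSC lowers revenue. Every sufficiently small PLSC raises it, by Proposition~\ref{prop:bound}.
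\end{example}

Hidden effort is also easily added to the first price auction with a PLSC. Effort is then $e(\alpha)$, every bid rises by the constant $e(\alpha)-c(e(\alpha))/(1-\alpha)$, and revenue becomes $R^{plsc}_{fp}(\alpha)+S(e(\alpha))$. With prudent buyers and Assumption~\ref{as:reg}, Proposition~\ref{prop:prudence}(ii) bounds the gain over a one-time payment from below by $\gamma\alpha-\Lambda(\alpha)$. This is positive for small $\alpha$.

\section{Conclusions}\label{sec:conclusions}
In the first price auction, concavity of the buyers' utility does not ensure that profit sharing raises revenue. For the POSC, the exact condition is that relative risk aversion over gains be at most one. For the PLSC, prudence suffices, and without it the sharp guarantee is the fraction $\alpha$ of cash revenue. In the second price auction with hidden effort, a small POSC raises revenue in every nondegenerate model.

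We have not found a necessary and sufficient condition for ranking contracts that differ on losses. In particular, we do not claim that prudence is necessary for the PLSC. Our first price results concern symmetric increasing equilibria, whose existence we prove only when $U_\phi$ is concave.

\appendix

\section{Proof of Proposition~\ref{prop:criterion}}\label{app:criterion}
Use the subscript $1$ for $\phi$ and $2$ for $\psi$. Clearly (i) implies (ii).

\textbf{(iii) implies (i).} The function $U_1-U_2$ is nondecreasing and vanishes on losses, so $U_1\ge U_2$. If $\beta_1(y)\le\beta_2(y)$, then $W_1\ge W_2$ pointwise. If $\beta_1(y)>\beta_2(y)$, then
\[
u(W_1(x))-u(W_2(x))=\big[U_1(x-\beta_1)-U_1(x-\beta_2)\big]+(U_1-U_2)(x-\beta_2)
\]
is nondecreasing in $x$, by concavity of $U_1$ and by (iii).

Wherever $V_1<V_2$ we must be in the second case, and \eqref{eq:V} gives $(V_1-V_2)'\ge-\lambda(V_1-V_2)>0$. Since $V_1(0)=V_2(0)$, it follows that $V_1\ge V_2$ everywhere. Then $\pi_1(y)\ge\pi_2(y)$, directly in the first case and by Lemma~\ref{lem:insurance} in the second. This is the conditional ranking, and \eqref{eq:rev} gives (i).

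\textbf{(ii) implies (iii).} Suppose that (iii) fails. We build an environment in which buyers earn more utility under $\psi$, and in which $\psi$ provides almost no extra insurance to a typical winner.

There is $w_0>0$ at which $U_1$ and $U_2$ are differentiable and $U_2'(w_0)>U_1'(w_0)$. By concavity there are $\delta>0$ and $m_2>m_1$ with
\begin{equation}\label{eq:gap}
U_2'\ge m_2\quad\text{and}\quad U_1'\le m_1\quad\text{on }[w_0-2\delta,w_0+2\delta].
\end{equation}
Put $K=w_0+\delta$. Fix $q\in(0,1)$ so small that $(1-q)U_i(-\delta)+qU_i(K)<0$ for $i=1,2$. Let $\sigma$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\epsilon>0$, let
\[
\omega(y)=w_0+\delta\sigma(y/\epsilon),\qquad\tau(z)=\sigma\big((z-\epsilon)/\epsilon^2\big).
\]
Let $Y_1,Y_2,\xi,\zeta$ be independent, where the signals are uniform, $\xi$ is Bernoulli with mean $q$, and $\zeta$ has a continuous density on $\R$ supported in $[0,1]$. Define
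\[
X_1=\epsilon^2(Y_1+\zeta)+(1-\tau(Y_2))\,\xi\,\omega(Y_1)+\tau(Y_2)K,
\]
and define $X_2$ symmetrically. Then $X_1$ is almost surely positive and increasing in $Y_1$. It is nondecreasing in $Y_2$ because $\omega\le K$. This is an environment, with $\lambda(y,y)=1/y$. Values and bids lie in $[0,K+2\epsilon^2]$. All $O(\cdot)$ terms below are uniform in $y$ as $\epsilon\to0$.

\textit{Step 1: utilities.} Let $I_i(y)=yV_i(y)\ge0$. By \eqref{eq:V},
\[
I_i'(y)=\int_0^y\E_{y,z}\Big[U_i'(X-\beta_i(y))\big(\epsilon^2+(1-\tau(z))\,\xi\,\omega'(y)\big)\Big]dz.
\]
Here $\omega'(y)=0$ for $y\ge\epsilon$. For $z\le y\le\epsilon$ we have $\tau(z)=0$, and the choice of $q$ gives $0\le\beta_i(y)\le s_i(y)\le\delta+2\epsilon^2$. For such $y$ and $z$, $X-\beta_i(y)$ lies in the interval of \eqref{eq:gap} when $\xi=1$. Moreover $\int_0^\epsilon yq\omega'(y)\,dy=\kappa\epsilon$, where $\kappa=q\delta\int_0^1t\sigma'(t)\,dt>0$. Hence, for all $y\ge\epsilon$,
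\begin{equation}\label{eq:I}
I_i(y)=O(\epsilon),\qquad I_2(y)-I_1(y)\ge(m_2-m_1)\kappa\epsilon-O(\epsilon^2).
\end{equation}

\textit{Step 2: profits.} Let $y\ge2\epsilon$. Up to an error $O(\epsilon^2)$, $X$ equals $\xi K$ when $z\le\epsilon$ and equals $K$ when $z\ge\epsilon+\epsilon^2$. With $p=(1-q)\epsilon$ and $r_i=g_i(K-\beta_i(y))$, we get
\begin{align}
I_i(y)&=p\,U_i(-\beta_i(y))+(y-p)\,u(r_i)+O(\epsilon^2),\label{eq:I2}\\
y\pi_i(y)&=p\,g_i(-\beta_i(y))+(y-p)\,r_i+O(\epsilon^2).\label{eq:M2}
\end{align}
By \eqref{eq:I} and \eqref{eq:I2}, $(y-p)u(r_i)=O(\epsilon)$. On bounded sets $|r|$ is at most a constant times $|u(r)|$, so $(y-p)r_i=O(\epsilon)$. Thus $y\pi_i(y)=O(\epsilon)$. This last bound also holds for $y<2\epsilon$, since profits are bounded.

Now fix $y>0$ and let $\epsilon\to0$. Then $r_i=O(\epsilon/y)$, so $\beta_i(y)\to K$. Since $I_i\ge0$ and $U_i(-K)<0$, \eqref{eq:I2} shows that $r_i>0$ for small $\epsilon$. Therefore $u(r_i)=u'(0)r_i+o(\epsilon)$. Eliminating $r_i$ from \eqref{eq:I2} and \eqref{eq:M2} gives
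\[
y\pi_i(y)=p\,g_i(-K)+\frac{I_i(y)-p\,U_i(-K)}{u'(0)}+o(\epsilon).
\]
The two contracts agree at $-K$. By \eqref{eq:I},
\[
\liminf_{\epsilon\to0}\frac{y(\pi_2(y)-\pi_1(y))}{\epsilon}\ge\frac{(m_2-m_1)\kappa}{u'(0)}>0.
\]
The winner's signal has density $2y$, so $R_{fp}(\phi)-R_{fp}(\psi)=2\int_0^1y(\pi_2-\pi_1)\,dy$. The uniform bound $y\pi_i=O(\epsilon)$ allows us to apply Fatou's lemma after dividing by $\epsilon$. The difference is thus positive for small $\epsilon$, and (ii) fails. \eop

\section{Proof of Proposition~\ref{prop:prudence}}\label{app:prudence}
Use the subscript $1$ for $\phi$ and $2$ for $\psi$, with the notation of Lemma~\ref{lem:envelope}. The slope conditions make $\Delta\triangleq W_1-W_2$ nondecreasing in $x$, whatever the two bids are. Let $D(y)\triangleq\pi_1(y)-\pi_2(y)=\Eb_y[\Delta]$.

\begin{lemma}\label{lem:drift}
There is a constant $C$, depending only on $u$ and the bounds of $X$, such that
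\[
D'(y)\ge L_y[\Delta]-C\lambda(y,y)\pos{D(y)}\quad\text{for }0<y<1.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:pi},
\begin{equation}\label{eq:D}
D'=L_y[\Delta]+\lambda\big(\E_y[\Delta]-D-A_1/M_1+A_2/M_2\big).
\end{equation}
Bids lie between the bounds of $X$, so all profits lie in a compact interval that does not depend on the contracts. On it, $u$ and the right derivative $u''$ are bounded, and $u'$ lies between positive constants. Put $m=\Eb_y[u'(W_2)]$. We claim that
\begin{equation}\label{eq:M}
M_2\le m,\qquad M_1\ge m-C_1\pos{D}
\end{equation}
for a constant $C_1$. If $u$ is linear, then $M_1=M_2=m$. Otherwise $g_2'$ is nondecreasing and $g_1'$ is nonincreasing, so Chebyshev's inequality gives $M_2\le m$ and $M_1\ge\Eb_y[u'(W_1)]$. By prudence, $u'(W_1)\ge u'(W_2)+u''(W_2)\Delta$, where $u''(W_2)$ is nonpositive and nondecreasing in $x$. Chebyshev's inequality now gives
\[
\Eb_y[u'(W_1)]\ge m+\Eb_y[u''(W_2)]\,D\ge m-C_1\pos{D},
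\]
which proves \eqref{eq:M}. Since $A_1,A_2\ge0$, it follows that
\begin{equation}\label{eq:ratio}
A_1/M_1-A_2/M_2\le(A_1-A_2)/m+C_2\pos{D}.
\end{equation}

Assumption~\ref{as:dep} gives $\E_y[\Delta]\ge D$ and $\E_y[u'(W_2)]\le m$. Thus $\E_y[\Delta]-D+\pos{D}$ is a nonnegative upper bound for $\E_y[\Delta]$. By concavity of $u$ and Chebyshev's inequality,
\[
A_1-A_2\le\E_y[u'(W_2)\Delta]\le\E_y[u'(W_2)]\,\E_y[\Delta]\le m\big(\E_y[\Delta]-D+\pos{D}\big).
\]
Substituting this and \eqref{eq:ratio} into \eqref{eq:D} proves the lemma, with $C=C_2+1$.
\end{proof}

At $y=0$ both expected utilities are zero, so $D(0)\ge0$ by Lemma~\ref{lem:insurance}. By Lemma~\ref{lem:drift}, $D'\ge0$ wherever $D<0$. Hence $D\ge0$ everywhere, which is part (i).

For part (ii), let $\phi$ and $\psi$ be the PLSCs with shares $\alpha$ and $\widehat\alpha$. Then $L_y[\Delta]=(\widehat\alpha-\alpha)\ell(y)$, where $\ell(y)\triangleq\partial_t\Eb_{t,y}[X]|_{t=y}$ is continuous and nonnegative on $(0,1)$. Integrating the inequality of Lemma~\ref{lem:drift}, with $D\ge0$, gives
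\[
D(y)\ge(\widehat\alpha-\alpha)\int_0^y\ell(t)\exp\Big(-C\int_t^y\lambda(r,r)\,dr\Big)dt.
\]
By \eqref{eq:rev}, it remains to show that $\ell$ is not identically zero. Suppose it is, and consider the equilibrium with risk neutral buyers and a one-time payment. Then \eqref{eq:V} reads $V'=-\lambda V$ with $V(0)=0$, so $V=0$. But a buyer with signal $y$ who bids $\beta(t)$, where $0<t<y$, obtains $H(y,t)\Eb_{y,t}[X-\beta(t)]>H(y,t)V(t)=0$ by Assumption~\ref{as:dep}. This contradicts equilibrium. \eop

\section{Proof of Proposition~\ref{prop:factor}}\label{app:factor}
By concavity, $\E_0[u((1-\alpha)X)]\ge(1-\alpha)\E_0[u(X)]>0$. By Lemma~\ref{lem:eq}, bids under any PLSC, including $\alpha=0$, are therefore positive. Using \eqref{eq:rev} and $\pi\ge0$,
\[
R^{plsc}_{fp}(\alpha)=\E[\alpha X+(1-\alpha)\beta(Y)|Y>Z]>\alpha\,\E[X|Y>Z]\ge\alpha R_{fp}(0)>0.
\]

For the converse, fix an integer $j\ge1$ and $a\in(0,1)$. Choose $0<p<a/(2j)$, and $K>0$ with $(1-\alpha)(K+3)\le K$. Take two buyers with uniform signals and
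\[
X_n=a+Y_n^j+\xi_n+\zeta_n,\qquad u(w)=w-(1-p)\pos{w-K-2a}.
\]
Here $\xi_n$ equals $K$ with probability $1-p$ and $-K(1-p)/p$ with probability $p$. The variable $\zeta_n$ has mean zero and a continuous density on $\R$ supported in $[-a,a]$. All these variables are independent.

Let $\bar u(r)=\E[u(r+\xi_1+\zeta_1)]$. Then $\bar u(r)=r$ for $r\le a$, and $\bar u(r)\ge a$ for $r\ge a$. In particular $\E_{y,z}[u(X)]>0$, so this is an environment. Also $\bar u'(r)\le2p$ for $r\ge3a$, since the profit then lies above the kink of $u$ whenever $\xi_1=K$.

With a one-time payment, $\pi(y)=a+y^j-\beta(y)$ and $\pi(0)=0$. Whenever $\pi(y)\ge3a$, \eqref{eq:ode} gives
\[
\pi'(y)=jy^{j-1}-\frac{\bar u(\pi(y))}{y\,\bar u'(\pi(y))}\le j-\frac{a}{2p}<0.
\]
Hence $\pi\le3a$. Since $\E[Y^j|Y>Z]=2/(j+2)$, we get $R_{fp}(0)\ge2/(j+2)-2a$.

With the PLSC, the winner's profit is at most $(1-\alpha)(K+3)\le K$, so it stays below the kink. Equation \eqref{eq:ode} becomes $(y\beta)'=a+y^j$, whose bounded solution is $\beta(y)=a+y^j/(j+1)$. Therefore
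\[
R^{plsc}_{fp}(\alpha)=a+\frac{2}{j+2}\Big(\alpha+\frac{1-\alpha}{j+1}\Big).
\]
Letting $a\to0$ and then $j\to\infty$ shows that the infimum of the ratio is at most $\alpha$. \eop

\section{Proof of Proposition~\ref{prop:small}}\label{app:small}
Fix $z$, and abbreviate $s=s(z)$, $x_0=x_0(z)$, and $f=f_z$. Let $b_\alpha$ be the bid at signal $z$ under $\alpha\phi$, so $b_0=s+S(e^*)$. This contract has slope at most $\alpha$, and we take $\alpha\le1/2$. For $y\ge z$, the expected total payment under optimal effort is
\begin{equation}\label{eq:T}
T_\alpha(y,z)\triangleq b_\alpha+\alpha\E_{y,z}[\phi(X+e-b_\alpha)]=\E_{y,z}[X+S(e)-W].
\end{equation}
We use the identities
\begin{align}
W(x)&=x-s-(b_\alpha-b_0)-\big(S(e^*)-S(e)\big)-\alpha\phi(x+e-b_\alpha),\label{eq:W}\\
x+e-b_\alpha&=x-x_0+(e-e^*)-(b_\alpha-b_0).\label{eq:base}
\end{align}
Let $W^\circ$ be the optimal profit function at $y=z$. It satisfies $\E_z[u(W^\circ)]=0=\E_z[u(X-s)]$.

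\textbf{Part (i).} Values and costs are bounded, and $g_{\alpha\phi}$ has slope at least $1/2$, so $b_\alpha$ is bounded uniformly in $\alpha$ and $z$. By \eqref{eq:loss} and \eqref{eq:W}, $W^\circ=x-s-(b_\alpha-b_0)+O(\alpha)$. The zero utility conditions then force $b_\alpha-b_0=O(\alpha)$, uniformly in $z$. By Lemma~\ref{lem:pa}(i), $e\to e^*$ uniformly. Hence
\[
W^\circ=X-s-(b_\alpha-b_0)-\alpha f+o(\alpha),
\]
uniformly in $X$. Since $X$ has no atoms, $u$ is almost surely differentiable at $X-s$. It is also locally Lipschitz, so dominated convergence gives
\[
0=\frac{\E_z[u(W^\circ)-u(X-s)]}{\alpha}=-\E_z\Big[u'(X-s)\Big(\frac{b_\alpha-b_0}{\alpha}+f\Big)\Big]+o(1).
\]
Together with \eqref{eq:T}, this yields
\[
\frac{T_\alpha(y,z)-b_0}{\alpha}\to\E_{y,z}[f]-\frac{\E_z[u'(X-s)f]}{\E_z[u'(X-s)]}=\Gamma(y,z).
\]
The left side is uniformly bounded, so we may average over $y>z$. The two terms of \eqref{eq:Gamma} are nonnegative by Assumption~\ref{as:dep} and Chebyshev's inequality.

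\textbf{Part (ii).} Now let $\phi(w)=\pos{w}$. The function $G(x)\triangleq F(x|z,z)-F(x|y,z)$ is continuous and nonnegative. The first term of \eqref{eq:Gamma} is $\int_{x_0}^\infty G(x)\,dx$, which is positive if (b) fails.

Let $[l,r]$ be the convex hull of the support of $X$ given $Y=Z=z$. As $X$ has no atoms, $l<s<r$. Also $x_0\le s$. If (a) fails, there are $l<x_1<x_2<r$ with $x_2>s$ and $u'(x_1-s)>u'(x_2-s)$. With $X'$ an independent copy of $X$, twice the covariance in \eqref{eq:Gamma} is
\[
\E_z\Big[\big(u'(X'-s)-u'(X-s)\big)\big(\pos{X-x_0}-\pos{X'-x_0}\big)\Big].
\]
The integrand is nonnegative, and it is positive on the event $\{X'<x_1,\ X>x_2\}$, which has positive probability. In a nondegenerate model the derivative in part (i) is therefore positive.

\textbf{Part (iii).} Since $c''(e^*)>0$, we have $e^*-e(\alpha)=O(\alpha)$. Also, as $e\to e^*$,
\begin{equation}\label{eq:quad}
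1-c'(e)\sim c''(e^*)(e^*-e),\qquad S(e^*)-S(e)\sim\tfrac12c''(e^*)(e^*-e)^2.
\end{equation}
By \eqref{eq:base}, there is a constant $C$, independent of $z$, such that
\begin{equation}\label{eq:threshold}
|(x+e-b_\alpha)-(x-x_0)|\le C\alpha\quad\text{for all }e\in[e(\alpha),e^*].
\end{equation}
Fix $y>z$ satisfying (a) and (b). By (a), $u(w)=kw$ on $[l-s,r-s]$ for some $k>0$, and so $s=\E_z[X]$. By concavity, $u(w)\le kw$ for all $w$, and $u'(w)\ge k$ for $w<r-s$.

\textit{Step 1: a uniform bound.} Jensen's inequality gives $\E_z[W^\circ]\ge0$, so $T_\alpha(z,z)\le b_0$ by \eqref{eq:T}. By (b), $\E_{y,z}[f]=\E_z[f]$. With \eqref{eq:T} and \eqref{eq:threshold}, this gives
\begin{equation}\label{eq:dom}
T_\alpha(y,z)-b_0\le T_\alpha(y,z)-T_\alpha(z,z)\le2C\alpha^2.
\end{equation}

\textit{Step 2: the rent extracted is $o(\alpha^2)$.} The winner could use the effort rule of signal $z$. Using $\E_z[u(W^\circ)]=0$, integration by parts, and (b),
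\[
k\,\E_{y,z}[W]\ge\E_{y,z}[u(W)]\ge\E_{y,z}[u(W^\circ)]-\E_z[u(W^\circ)]=\int_{-\infty}^{x_0}G(x)\,du(W^\circ(x)).
\]
For small $\alpha$ and $x\le x_0$ we have $W^\circ(x)\le x_0-s+O(\alpha)<r-s$, so $u'(W^\circ(x))\ge k$. The slope of $W^\circ$ is at least $1-\alpha$. It equals $1$ for $x<x_0-C\alpha$, where by \eqref{eq:threshold} no profit is shared. Since $G$ is continuous and $G(x_0)=0$,
\[
\E_{y,z}[W]\ge\int_{-\infty}^{x_0}G(x)\,dx-\alpha\int_{x_0-C\alpha}^{x_0}G(x)\,dx=\E_{y,z}[X]-s-o(\alpha^2).
\]
By \eqref{eq:T},
\begin{equation}\label{eq:second}
T_\alpha(y,z)-b_0\le-\E_{y,z}[S(e^*)-S(e)]+o(\alpha^2).
\end{equation}

\textit{Step 3: the surplus lost is of order $\alpha^2$.} Fix $x_3\in(x_0,r)$. The event $\{X>x_3\}$ has positive probability given $(y,z)$. On it, for small $\alpha$, $X+e-b_\alpha>0$ for all $e\in[e(\alpha),e^*]$. With late effort, $e=e(\alpha)$ on this event, so $1-c'(e)=\alpha$ there. With early effort, the optimal $e$ is interior for small $\alpha$, and expected utility is differentiable in $e$ because $X$ has no atoms. The first order condition is
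\[
1-c'(e)=\alpha\,\frac{\E_{y,z}[u'(W)\mathbf{1}_{\{X+e>b_\alpha\}}]}{\E_{y,z}[u'(W)]},
\]
and the ratio stays bounded away from zero as $\alpha\to0$. In both cases \eqref{eq:quad} gives
\[
\liminf_{\alpha\to0}\alpha^{-2}\,\E_{y,z}[S(e^*)-S(e)]>0.
\]

By \eqref{eq:second}, $\limsup_{\alpha\to0}\alpha^{-2}(T_\alpha(y,z)-b_0)<0$ for almost all $y>z$. The bound \eqref{eq:dom} allows us to apply the reverse Fatou lemma. Hence $\limsup_{\alpha\to0}\alpha^{-2}\big(R_{pa}(\alpha\phi)-R_{pa}(0)\big)<0$, which proves part (iii). \eop

\end{document}
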